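\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\om}{\bs\omega}
\newcommand{\qch}{\operatorname{qch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\fs}{\mathbf s}
\newcommand{\fc}{\mathbf c}
\newcommand{\endd}{\hfill$\diamond$}

\begin{document}

\title[Submodules of a Tensor Product of Two Minimal Affinizations]{On the Submodules of a Tensor Product of Two Minimal Affinizations for Types $A$ and $B$}
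\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list all submodules of the tensor product of any two minimal affinizations, and more generally of any two snake modules, over a quantum affine algebra of type $A$ or $B$. They correspond to the upper sets of a graded poset of noncrossing matchings. We also find the highest $\ell$-weights and the qcharacters of the simple factors, and prove that the radical, socle, and Jantzen filtrations coincide.
\end{abstract}

\maketitle

\section{Introduction}

Minimal affinizations, introduced by Chari \cite{cha}, are among the best understood simple modules of a quantum affine algebra. Much less is known about their tensor products. In type $A$, Moura and Pereira \cite[Theorem 2.5.1 and Corollary 2.5.2]{mp} described the tensor product of a minimal affinization with a Kirillov-Reshetikhin (KR) module supported at an end of the Dynkin diagram. They showed that it is indecomposable of length at most two, decided when it is reducible, and identified its head and socle. They left open whether an equally precise description is possible for two arbitrary minimal affinizations. We give such a description, in type $B$ as well as in type $A$. It holds for the larger class of snake modules of Mukhin and Young \cite{my1}, with no condition on the rank or on the spectral parameters.

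Several parts of the problem have been solved in type $A$, mostly for ladder representations of $p$-adic general linear groups, which correspond to snake modules under Schur-Weyl duality. Irreducibility criteria are given in \cite{mtz,lm,bl}. Gurevich \cite{gur1,gur2} proved that a product of two ladder representations is multiplicity-free and determined its simple factors; see \cite{lemi} for an earlier special case. The socle is simple \cite{kkko,lm} and is studied further in \cite{bm,rsk}, the latter by means of the Temperley-Lieb theory of Rhoades and Skandera \cite{rs}. Droschl \cite{dro} proved that the Jantzen filtration of a product of two irreducible representations has semisimple layers, which bounds the Loewy length from above; see \cite{fh} for Jantzen filtrations over quantum affine algebras. In type $B$, the extended $T$-systems \cite{my2} and the $S$-systems \cite{dll} describe families of products of length two, and the Grothendieck ring can be compared with one of type $A$ \cite{kko}. To our knowledge, the submodules and the Loewy length of a general product of two snake modules have not been determined in either type, nor its simple factors in type $B$.

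The paper is organized as follows. Section \ref{s:pre} contains the notation and the main result, Theorem \ref{t:main}. Roughly, two snake modules $V$ and $W$ determine a set of points of two colours on a circle. The simple factors of $V\otimes W$ correspond to those noncrossing matchings of these points which satisfy some explicit inequalities, and no two factors have an $\ell$-weight in common. The matchings form a graded poset whose upper sets are the submodules. The Loewy length is one more than the total order of the poles of the two normalized $R$-matrices. In Section \ref{s:char}, we rewrite the Mukhin-Young character formula in terms of a planar network and study pairs of path families on it. Theorem \ref{t:main} is proved in Section \ref{s:proof} by deforming the spectral parameter of $W$. Section \ref{s:cor} gives consequences and examples. For instance, in type $A_n$, the tensor product of a minimal affinization with a KR module of highest weight $k\omega_i$ is uniserial of length at most $1+\min\{k,i,n+1-i\}$. The bound of \cite{mp} is the case $i\in\{1,n\}$.

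Some of our tools come from elsewhere. Sorting pairs of path families by the matching they induce is the idea behind Temperley-Lieb immanants \cite{rs,lam}. Height functions and their lattice structure are standard in the theory of dimers \cite{propp}; we use a version with values in a tree. The answer resembles the description in \cite{bdhs} of the submodules of Verma modules over extended Khovanov arc algebras, although we make no use of those algebras. The proof uses neither Kazhdan-Lusztig theory nor the results on tensor products mentioned above. It does depend on planarity, and we obtain nothing for the other Dynkin types. In fact, the theorem as stated fails in type $D_4$ (Remark \ref{r:D4}).

\section{Basic Notation and the Main Theorem}\label{s:pre}

Fix $q\in\C^\times$, not a root of unity. Let $\mathfrak g$ be of type $A_n$, $n\ge1$, or $B_n$, $n\ge 2$, with set of nodes $I=\{1,\dots,n\}$ and Cartan matrix $(c_{ij})$. Set
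\[
(d,w)=(1,n+1)\ \text{ in type } A,\qquad (d,w)=(2,4n-2)\ \text{ in type } B.
\]
Let $d_i=d$ for $i<n$, $d_n=1$, and $q_i=q^{d_i}$.

\subsection{The Algebras and the $\ell$-Weights}
The quantum loop algebra $U=U_q(\tilde{\mathfrak g})$ has generators $x^\pm_{i,r}$, $h_{i,s}$, $k_i^{\pm1}$ with $i\in I$, $r\in\Z$, $s\in\Z\setminus\{0\}$. Write $x_i^\pm=x^\pm_{i,0}$, and let $U^0$ be the commutative subalgebra generated by the $h_{i,s}$ and $k_i^{\pm1}$. Of the defining relations, we need
\begin{equation}\label{e:rel}
[h_{j,s},x^\pm_{i,r}]=\pm\tfrac1s[sc_{ji}]_{q_j}\,x^\pm_{i,r+s},\qquad (q_i-q_i^{-1})[x^+_{i,r},x^-_{i}]=\psi_{i,r}\ \text{ for } r>0,
\end{equation}
where $\Psi_i(u)=\sum_{r\ge0}\psi_{i,r}u^r=k_i\exp\big((q_i-q_i^{-1})\sum_{s>0}h_{i,s}u^s\big)$. The comultiplication is that of \cite{mp}. It satisfies
\begin{equation}\label{e:cop}
\begin{gathered}
\Delta(x_i^+)=x_i^+\otimes1+k_i\otimes x_i^+,\qquad \Delta(x_i^-)=x_i^-\otimes k_i^{-1}+1\otimes x_i^-,\\
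\Delta(h_{i,s})\in h_{i,s}\otimes1+1\otimes h_{i,s}+\textstyle\sum_{\eta>0}U_{-\eta}\otimes U_\eta,
\end{gathered}
\end{equation}
where $U_\eta$ is the component of weight $\eta$; see \cite[Proposition 7.1]{dam} for the last formula.

All modules are finite-dimensional and of type $1$. Such a module $M$ is the direct sum of its $\ell$-weight spaces $M_{\bs\mu}$, the generalized eigenspaces of $U^0$. The $\ell$-weights $\bs\mu$ belong to the free abelian group $\mathcal P$ on symbols $\om_{i,a}$, $a\in\C^\times$. The eigenvalue $h_{j,s}(\bs\mu)$ is additive in $\bs\mu$, the eigenvalue $\Psi_j^{\bs\mu}(u)$ is multiplicative, and
\[
h_{j,s}(\om_{i,a})=\delta_{ij}\tfrac1s[s]_{q_i}a^s,\qquad \Psi_j^{\om_{i,a}}(u)=\Big(q_i\frac{1-aq_i^{-1}u}{1-aq_iu}\Big)^{\delta_{ij}}.
\]
The simple module of highest $\ell$-weight $\om$ is denoted by $V_q(\om)$. The qcharacter $\qch(M)=\sum\dim(M_{\bs\mu})\,\bs\mu$ defines an injective ring homomorphism on the Grothendieck ring \cite{fr}.

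The simple $\ell$-root $A_i(a)\in\mathcal P$ is defined by $h_{j,s}(A_i(a))=\frac1s[sc_{ji}]_{q_j}a^s$. The simple $\ell$-roots are multiplicatively independent, and $\bs\mu\le\bs\nu$ means that $\bs\nu\bs\mu^{-1}$ is a product of them. Put $Y_{i,k}=\om_{i,q^k}$, $Y_{0,k}=Y_{n+1,k}=1$, and $A_{i,k}=A_i(q^k)$. Then
\[
A_{i,k}=Y_{i,k-d_i}Y_{i,k+d_i}Y_{i-1,k}^{-1}Y_{i+1,k}^{-1},
\]
except that $Y_{n,k}$ is replaced by $Y_{n,k-1}Y_{n,k+1}$ when $i=n-1$ in type $B$. Let $\ord_{i,k}(\bs\mu)$ be the exponent of $Y_{i,k-d_i}$ in $\bs\mu$ minus that of $Y_{i,k+d_i}$. This is the order of the pole of $\Psi_i^{\bs\mu}(u)$ at $u=q^{-k}$, zeros being counted negatively.

\subsection{The Jantzen Filtration}\label{ss:jantzen}
Let $\mathbb O=\C[[\epsilon]]$, let $\mathbb K$ be its field of fractions, with valuation $\val$, and put $z=1+\epsilon$. Given simple modules $V$ and $W$, let $W_z$ be $W\otimes\mathbb O$ with the actions of $x^\pm_{i,r}$ and $h_{i,r}$ multiplied by $z^r$. The modules $\mathbf M=V\otimes W_z$ and $\mathbf M'=W_z\otimes V$ reduce modulo $\epsilon$ to $M=V\otimes W$ and $M'=W\otimes V$. Over $\mathbb K$, they are simple and isomorphic, by means of the $R$-matrix \cite{kas}. Scale the isomorphism $\mathcal R$ so that $\mathcal R\mathbf M\subseteq\mathbf M'$ and the reduction $\bar{\mathcal R}:M\to M'$ is nonzero.

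The Jantzen filtration consists of the submodules
\[
M^j=\text{the image in $M$ of }\{v\in\mathbf M:\mathcal Rv\in\epsilon^j\mathbf M'\},\qquad j\ge0.
\]
Thus $M^0=M$ and $M^1=\ker\bar{\mathcal R}$. Let $\mathfrak d(V,W)$ be the largest $j$ with $M^j\ne0$. By the Smith normal form, it is the order of the pole of $\mathcal R^{-1}$. Hence it is the sum of the orders of the poles at $z=1$ of the normalized $R$-matrix and of its inverse, which is the invariant $\mathfrak d$ of \cite{kkop}.

\subsection{Snake Modules}\label{ss:snake}
A \emph{frame} is a pair $\fs=(L,R)$ of sets
\[
L=\{a_1<\dots<a_m\}\subseteq 2d\Z,\qquad R=\{b_1<\dots<b_m\}\subseteq w+2d\Z,\qquad m\ge0.
\]
In type $B$, we also allow $a_1=-\infty$ and $b_m=+\infty$. The frame is \emph{feasible} if
\begin{equation}\label{e:feas}
a_t\le b_t+w\qquad\text{and}\qquad b_t\le a_{t+d-1}+w
\end{equation}
whenever the indices are in range. A feasible frame determines a dominant $\ell$-weight $\om_\fs$ as follows. Write $\langle c,c'\rangle=Y_{i,k}$ if $(c,c')=(k+w-di,\,k+di)$.
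\begin{itemize}
\item In type $A$, $\om_\fs=\prod_t\langle b_t,a_t\rangle$.
\item In type $B$, let $c_1,c_2,\dots$ be the finite terms of $a_1,b_1,a_2,b_2,\dots$. Since $c_t<c_{t+2}$, the descents $c_t>c_{t+1}$ are disjoint pairs. Then $\om_\fs$ has a factor $\langle c_t,c_{t+1}\rangle$ for each descent and a factor $Y_{n,c_t-2n+1}$ for each remaining term.
\end{itemize}
The modules $V_q(\om_\fs)$ are the \emph{snake modules}. Up to a shift of the spectral parameter, this is the definition in \cite[Section 4]{my1}. Indeed, the conditions of snake position given there say that the $a_t$ and the $b_t$ increase and, in type $B$, that the residues of the $c_t$ modulo $4$ alternate.

Every minimal affinization is a spectral shift of a snake module, and a snake module has only one dominant $\ell$-weight \cite{my1}. If no common shift turns two minimal affinizations into snake modules, their qcharacters involve disjoint sets of variables. Their tensor product then has only one dominant $\ell$-weight and is simple. It therefore suffices to treat snake modules.

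\subsection{Matchings}\label{ss:match}
Fix feasible frames $\fs=(L,R)$ and $\fs'=(L',R')$. Place on a circle, in clockwise order, a base point, the elements of the symmetric difference $L\triangle L'$ in increasing order (the left points), and the elements of $R\triangle R'$ in decreasing order (the right points). The left and right points are the \emph{marked points}, and the intervals between them are the \emph{gaps}. The points of $L\setminus L'$ and $R'\setminus R$ are \emph{entrances}, and the other marked points are \emph{exits}.

A \emph{matching} $\tau$ is a set of disjoint straight chords which covers the marked points, each chord being directed from an entrance to an exit. Let $f_\tau$ be the function on the complement of the chords in the disc which is locally constant, vanishes at the base point, and increases by $1$ when a chord is crossed from its right to its left. Its value on a gap, called the height of the gap, does not depend on $\tau$. Define
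\[
\sigma\preceq\tau\iff f_\sigma\le f_\tau,\qquad\quad \deg\tau=\#\{\text{chords of $\tau$ with the base point on their left}\}.
\]

Each of the $2^{|\tau|}$ orientations of the chords of $\tau$ is a matching for a unique pair of frames $(\fc,\fc')$ with the same marked points and the same intersections $L\cap L'$ and $R\cap R'$. Reversing a chord transfers each of its ends to the other frame. Let $\mathcal C(\tau)$ be the set of these pairs. We call $\tau$ \emph{admissible} if all frames occurring in $\mathcal C(\tau)$ are feasible.

Admissibility can be tested directly. A \emph{cut} is a pair of real numbers $\gamma=(y_0,y_1)$ with $y_1-y_0=w$ (a rising cut) or $y_1-y_0=-w$ (a falling cut). The left points $\le y_0$ and the right points $\le y_1$ are said to be below $\gamma$. A chord crosses $\gamma$ if exactly one of its ends is below $\gamma$. Put
\[
\kappa_\gamma(\fs)=\begin{cases}\#\{b\in R:b\le y_1\}-\#\{a\in L:a\le y_0\}+d-1,&\text{if $\gamma$ is rising},\\ \#\{a\in L:a\le y_0\}-\#\{b\in R:b\le y_1\},&\text{if $\gamma$ is falling}.\end{cases}
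\]
Then \eqref{e:feas} says that $\kappa_\gamma(\fs)\ge0$ for all $\gamma$. As $(\fc,\fc')$ runs over $\mathcal C(\tau)$, the sum $\kappa_\gamma(\fc)+\kappa_\gamma(\fc')$ is constant. The difference is a sum of freely chosen signs, one for each chord crossing $\gamma$. Hence $\tau$ is admissible if and only if
\begin{equation}\label{e:adm}
\#\{\text{chords of $\tau$ crossing }\gamma\}\le\kappa_\gamma(\fs)+\kappa_\gamma(\fs')\qquad\text{for every cut }\gamma.
\end{equation}

For admissible $\tau$, the products $\om_\fc\om_{\fc'}$ with $(\fc,\fc')\in\mathcal C(\tau)$ differ by monomials in the $A_{i,k}^{\pm1}$, by \eqref{e:height} below. Taking the least exponent of each $A_{i,k}$ gives their greatest lower bound
\begin{equation}\label{e:lambda}
\bs\lambda_\tau=\bigwedge_{(\fc,\fc')\in\mathcal C(\tau)}\om_\fc\,\om_{\fc'}.
\end{equation}

\subsection{The Main Theorem}
Let $\mathcal M$ be the poset of admissible matchings and set
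\[
V=V_q(\om_\fs),\qquad W=V_q(\om_{\fs'}),\qquad M=V\otimes W.
\]
A subset $\mathcal U\subseteq\mathcal M$ is an upper set if $\sigma\in\mathcal U$ and $\sigma\preceq\tau$ imply $\tau\in\mathcal U$.

\begin{thm}\label{t:main}
There is a vector space decomposition $M=\bigoplus_{\tau\in\mathcal M}M_\tau$, in which each $M_\tau$ is a nonzero sum of $\ell$-weight spaces of $M$, with the following properties.
\begin{enumerate}[(a)]
\item The submodules of $M$ are exactly the spaces $\bigoplus_{\tau\in\mathcal U}M_\tau$ with $\mathcal U$ an upper set of $\mathcal M$.
\item The simple factors of $M$ are the modules $V_q(\bs\lambda_\tau)$, $\tau\in\mathcal M$, each with multiplicity one. The qcharacter of $V_q(\bs\lambda_\tau)$ is that of $M_\tau$ and is given by \eqref{e:chi} below. In particular, distinct factors have no $\ell$-weight in common.
\item The poset $\mathcal M$ has a least element $\tau_0$ and a greatest element $\tau_1$, and it is graded by $\deg$. For all $j\ge0$,
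\[
\operatorname{rad}^jM=M^j=\bigoplus_{\deg\tau\,\ge\,\deg\tau_0+j}M_\tau,
\]
and the socle series is the same chain of submodules. Hence $\mathfrak d(V,W)=\deg\tau_1-\deg\tau_0$, and the Loewy length of $M$ is $\mathfrak d(V,W)+1$.\endd
\end{enumerate}
\end{thm}

\begin{ex}
In type $A_2$, let $\fs=(\{2,6\},\{3,5\})$ and $\fs'=(\{4\},\{3\})$. Then $V=V_q(Y_{1,1}Y_{2,4})$ and $W=V_q(Y_{2,2})$. The marked points are $2,4,6,5$, and the entrances are $2$ and $6$. Both matchings, $\tau_0=\{2\to4,\,6\to5\}$ and $\tau_1=\{6\to4,\,2\to5\}$, are admissible. So $M$ has length two, with head $V_q(Y_{1,1}Y_{2,2}Y_{2,4})$ and socle $V_q(Y_{1,1}Y_{1,3})$. This is an instance of case (i) of \cite[Theorem 2.5.1]{mp}.\endd
\end{ex}

\section{Character Theory and Planar Networks}\label{s:char}

\subsection{The qCharacters of Snake Modules}
We define a directed plane graph $\mathcal N$. Its \emph{grid vertices} are the points $(x,y)$ with $0\le x\le w$, $x\in d\Z$, and $x+y\in2d\Z$. There are edges $(x,y)\to(x+d,y\pm d)$, a horizontal leg entering each $(0,y)$, and a horizontal leg leaving each $(w,y)$. In type $B$, we delete the edges crossing the line $x=2n-1$, called the \emph{axis}, and add the axis itself, directed upwards. We then join each grid vertex $(2n-1\pm1,y)$ to both points $(2n-1,y\pm\frac54)$ by edges directed from left to right. See Figure \ref{f:net}.

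\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.25,yscale=.45]
\clip (-.6,-.7) rectangle (6.6,8.7);
\draw (3,-1)--(3,9);
\foreach \y in {-4,0,4,8}{
\draw (-.5,\y)--(0,\y)--(2,\y+2)--(0,\y+4);
\draw (3,\y+.75)--(2,\y+2)--(3,\y+3.25);
\draw (3,\y-1.25)--(4,\y)--(3,\y+1.25);
\draw (4,\y)--(6,\y+2)--(4,\y+4);
\draw (6,\y+2)--(6.5,\y+2);}
\node at (1.7,4) {$\scriptstyle(1,4)$};
\node at (2.62,2) {$\scriptstyle(2,2)$};
\node at (2.62,6) {$\scriptstyle(2,6)$};
\node at (3.38,4) {$\scriptstyle(2,4)$};
\node at (4.3,2) {$\scriptstyle(1,2)$};
\node at (4.3,6) {$\scriptstyle(1,6)$};
\end{tikzpicture}
\caption{The network of type $B_2$, with the labels of some faces.}\label{f:net}
\end{figure}

Put $i(x)=x$ in type $A$ and $i(x)=\frac12\min\{x,w-x\}$ in type $B$. The weight of an edge is the product of the following factors. A descending edge gets $Y_{i(x),y}$ if it ends at a grid vertex $(x,y)$, and $Y_{i(x),y}^{-1}$ if it starts at one. The edge between $(2n-1\pm1,y)$ and $(2n-1,y+\frac54\varsigma)$, with $\varsigma=\pm1$, also gets $Y_{n,y+\varsigma}^{-\varsigma}$. Finally, we split each vertex with two incoming and two outgoing edges into two vertices, joined by a short horizontal edge of weight $1$. Now $\mathcal N$ is trivalent and acyclic, and each vertex has an incoming and an outgoing edge.

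For a frame $\fs$, let $\Conf(\fs)$ be the set of families $P$ of disjoint directed paths which enter through the legs at the heights in $L$ and leave through the legs at the heights in $R$. Here $-\infty$ and $+\infty$ stand for the ends of the axis. We call $P$ a \emph{configuration}, and we write $\om^P$ for the product of the weights of its edges.

\begin{thm}[{\cite[Theorem 6.1]{my1}}]\label{t:my}
The set $\Conf(\fs)$ is nonempty if and only if $\fs$ is feasible. In that case, $\qch(V_q(\om_\fs))=\sum_{P\in\Conf(\fs)}\om^P$.\endd
\end{thm}

We explain the translation. The formula in \cite{my1}, also recalled in \cite[Section 3]{dll}, is a sum over tuples of disjoint ordered lattice paths, one for each factor of $\om_\fs$. A path contributes a variable for each local minimum and an inverse variable for each local maximum, as it does with our weights. In type $A$, the paths for $\langle b,a\rangle$ run from $(0,a)$ to $(w,b)$, so the tuples are our configurations.

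In type $B$, erase from a configuration its edges on the axis. This leaves disjoint half-paths, one for each $c_t$, joining a side of the strip to a \emph{foot} on the axis. The feet appear from bottom to top in the order $c_1,c_2,\dots$, and any disjoint half-paths with this property come from a unique configuration. In \cite{my1}, a path for $Y_{n,k}$ is one half-path, and a path for $\langle c,c'\rangle$ is a pair of half-paths with the foot of $c$ below that of $c'$. So the tuples are again our configurations, and the feet contribute the factors $Y_{n,y+\varsigma}^{-\varsigma}$.

In both types, \eqref{e:feas} is necessary because of the size of the steps. Equality in \eqref{e:feas} gives a trivial factor $Y_{0,k}$ or $Y_{n+1,k}$, which does not occur in \cite{my1}. Such a factor has a single path, which is monotone and has weight $1$. No path is steeper, so a path or half-path which starts and ends on the same side of a monotone one cannot meet it. Moreover, if $c_t=c_{t+1}+w$ in type $B$, the feet of $c_{t-1}\le c_{t+1}-4$ and of $c_{t+2}\ge c_t+4$ are automatically in the right position. Trivial factors therefore impose no condition on the other paths and can be dropped.

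\subsection{Faces and Height Functions}
We cut $\mathcal N$ down to a rectangle $\mathbb D=[-\frac12,w+\frac12]\times[-N,N]$ whose boundary avoids the vertices. We take $N$ so large that our configurations meet the top and bottom sides only along the axis. The boundary of $\mathbb D$ plays the role of the circle of Section \ref{ss:match}, with the base point at the lower right corner. Faces which meet $\partial\mathbb D$ are called outer, and the others inner.

An inner face with lowest and highest corners at grid vertices $(x,k\pm d)$ is labeled $(i(x),k)$. It is a diamond or, next to the axis, a pentagon. The remaining inner faces are the triangles with apex $(2n-1\pm1,k)$, which are labeled $(n,k)$. Distinct faces have distinct labels, and we write $A_F=A_{i,k}$ and $\ord_F=\ord_{i,k}$ if $F$ has label $(i,k)$.

The boundary of an inner face $F$ consists of two directed routes from a vertex, its source, to another, its sink. The route $\partial^-F$ has $F$ on its left and the route $\partial^+F$ has $F$ on its right. Their weights are as follows.
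\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
F&\partial^-F&\partial^+F\\\hline
\text{diamond}&Y_{i(x-d),k}^{-1}\,Y_{i(x),k-d}&Y_{i(x),k+d}^{-1}\,Y_{i(x+d),k}\\
\text{left pentagon}&Y_{n-2,k}^{-1}\,Y_{n-1,k-2}\,Y_{n,k-1}^{-1}&Y_{n-1,k+2}^{-1}\,Y_{n,k+1}\\
\text{right pentagon}&Y_{n,k-1}^{-1}\,Y_{n-1,k-2}&Y_{n,k+1}\,Y_{n-1,k+2}^{-1}\,Y_{n-2,k}\\
\text{left triangle}&Y_{n-1,k}^{-1}\,Y_{n,k-1}&Y_{n,k+1}^{-1}\\
\text{right triangle}&Y_{n,k-1}&Y_{n,k+1}^{-1}\,Y_{n-1,k}
\end{array}
\]
In every case, the ratio of the two weights is $A_F$.

A \emph{flow} is an integer function $H$ on the edges which is conserved at each vertex. As $\mathcal N$ is trivalent and acyclic, $\Conf(\fs)$ is the set of flows with values in $\{0,1\}$ and with the boundary values prescribed by $\fs$. We extend $\om^H$ multiplicatively to all flows. The \emph{height function} $g_H$ is the function on the faces which vanishes at the base point and increases by $H(e)$ when an edge $e$ is crossed from its right to its left. If $H$ and $H'$ have the same boundary values, then $H-H'=\sum_F(g_H(F)-g_{H'}(F))(\partial^-F-\partial^+F)$, and so
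\begin{equation}\label{e:height}
\om^H=\om^{H'}\prod_{F\text{ inner}}A_F^{\,g_H(F)-g_{H'}(F)}.
\end{equation}
In particular, $\om^H$ determines $H$ once the boundary values are fixed. The height functions of the elements of $\Conf(\fs)$ are closed under pointwise maximum and minimum. The largest and the smallest one give the highest and the lowest $\ell$-weight of $V_q(\om_\fs)$.

\begin{lem}\label{l:switch}
Let $P$ be a configuration and $F$ an inner face. Let $Z_F(P)\subseteq\partial F$ be the union of the edges of $\partial^-F$ used by $P$ and the edges of $\partial^+F$ not used by $P$. Then $Z_F(P)$ has exactly $2-2\ord_F(\om^P)$ endpoints, and this number is at most $6$.
\end{lem}

\begin{proof}
Let $s,t\in\{0,1\}$ record whether $P$ visits the source and the sink of $F$. Let $p_{\rm in}$ and $p_{\rm out}$ count the edges of $P$ outside $\partial F$ which enter and leave the other vertices of $\partial F$. The endpoints of $Z_F(P)$ are these $p_{\rm in}+p_{\rm out}$ vertices, the source if $s=0$, and the sink if $t=0$. Since $s+p_{\rm in}=t+p_{\rm out}$, their number is
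\[
2-2(s-p_{\rm out})=2-2(t-p_{\rm in}).
\]

The exponent in $\om^P$ of the variable at a grid vertex is the number of descending edges of $P$ entering it minus the number leaving it. It is also the number of ascending edges leaving it minus the number entering it. If $F$ is a diamond or a left pentagon, use the first description at its lowest corner and the second at its highest. This gives $\ord_F(\om^P)=s-p_{\rm out}$. If $F$ is a left triangle, the variables $Y_{n,k\pm1}$ occur only on the two edges leaving its apex and on the two edges leaving its base to the right, and the same formula results. For pentagons and triangles on the right, the same count gives $\ord_F(\om^P)=t-p_{\rm in}$. In each case, at most two edges can contribute to the subtracted term.
\end{proof}

\subsection{Pairs of Configurations}\label{ss:pairs}
Let $X=\Conf(\fs)\times\Conf(\fs')$. For $\xi=(P,Q)\in X$, set $\om^\xi=\om^P\om^Q$ and $f_\xi=g_P-g_Q$. Consider the edges used by exactly one of $P$ and $Q$, and reverse those of $Q$. They form disjoint oriented curves, namely loops and arcs from entrances to exits. The arcs define a matching $\tau(\xi)$, the \emph{type} of $\xi$. The function $f_\xi$ increases by $1$ when a curve is crossed from its right to its left, and is otherwise locally constant. Let $l^+(\xi)$ and $l^-(\xi)$ count the counterclockwise and the clockwise loops, and put
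\[
\deg\xi=\deg\tau(\xi)+l^-(\xi)-l^+(\xi).
\]

Let $\mathcal H$ be the set of flows with values in $\{0,1,2\}$ and with the boundary values of $P+Q$. For $H\in\mathcal H$, the edges with value $1$ form an unoriented noncrossing matching of the marked points, together with some number $l(H)$ of loops. We call this matching the type of $H$, and also of $\om^H$. Let $\mathcal H_\tau$ be the set of flows of type $\tau$, and define
\begin{equation}\label{e:chi}
\chi_\tau=\sum_{H\in\mathcal H_\tau}2^{l(H)}\om^H .
\end{equation}
Writing $H$ as an ordered sum of two configurations amounts to orienting each of its curves. Hence, as in \cite{rs,lam}, Theorem \ref{t:my} gives
\begin{equation}\label{e:prod}
\qch\big(V_q(\om_\fc)\otimes V_q(\om_{\fc'})\big)=\sum_{\tau:\ (\fc,\fc')\in\mathcal C(\tau)}\chi_\tau
\end{equation}
for every pair of feasible frames with the same marked points and intersections as $(\fs,\fs')$. Here $\tau$ runs over unoriented noncrossing matchings, for which $\mathcal C(\tau)$ is defined as before. By \eqref{e:height}, different $\chi_\tau$ have no monomial in common.

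A \emph{move} $\xi\to\eta$ in $X$ changes the value at a single inner face $F$, by adding $1$ to $g_P(F)$ or by subtracting $1$ from $g_Q(F)$. Either way, $f_\xi(F)$ increases by $1$. Let $o(\xi,\eta)$ be the value of $\ord_F$ on the monomial of the configuration which does \emph{not} change.

For $t\in\Z$, let $S_t(\tau)$ and $S_t(\xi)$ be the closures of the sets $\{f_\tau\ge t\}$ and $\{f_\xi\ge t\}$. A chord or a curve has \emph{level} $t$ if it separates the values $t-1$ and $t$. Let $\pi_t(\tau)$ be the partition of the gaps of height $\ge t$ given by the components of $S_t(\tau)$. The regions cut out by $\tau$ are the vertices of a tree $T_\tau$, whose edges are the chords.

\begin{lem}\label{l:order}\hfill
\begin{enumerate}[(a)]
\item We have $\sigma\preceq\tau$ if and only if $\pi_t(\sigma)$ refines $\pi_t(\tau)$ for all $t$. For any two matchings, $\deg\tau-\deg\sigma=\sum_t\big(\#\pi_t(\sigma)-\#\pi_t(\tau)\big)$. In particular, $\sigma\prec\tau$ implies $\deg\sigma<\deg\tau$.
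\item If $f_\xi\le f_\eta$, then $\tau(\xi)\preceq\tau(\eta)$.
\item For a move $\xi\to\eta$, we have $\deg\eta-\deg\xi=-o(\xi,\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The components of $S_t(\tau)$ are cells cut out by the chords of level $t$, so they are the convex hulls of the blocks of $\pi_t(\tau)$. This proves the first claim of (a). Next, $\#\pi_t(\tau)$ is the number of vertices minus the number of edges of the subforest $\{f_\tau\ge t\}$ of $T_\tau$. Pair each chord with its adjacent region farther from the base point, and sum over $t>t_0$, where $t_0\ll0$. The region of the base point contributes $-t_0$. A pair contributes $1$ if the base point is on the right of the chord, and $0$ otherwise. Thus $\sum_{t>t_0}\#\pi_t(\tau)=|\tau|-\deg\tau-t_0$, which completes (a).

Two gaps of height $\ge t$ lie in the same component of $S_t(\xi)$ if and only if no arc of level $t$ separates them. So $S_t(\xi)$ also induces the partition $\pi_t(\tau(\xi))$, and (b) follows from (a).

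Since $\mathcal N$ is trivalent, $S_t(\xi)$ is a planar surface. Its components which miss $\partial\mathbb D$ correspond to the counterclockwise loops of level $t$, and its holes correspond to the clockwise ones. Writing $\Eu$ for the Euler characteristic, we get from (a) that
\[
\deg\eta-\deg\xi=\textstyle\sum_t\big(\Eu S_t(\xi)-\Eu S_t(\eta)\big).
\]
For a move at $F$, only $t=f_\xi(F)+1$ contributes, and $S_t(\eta)=S_t(\xi)\cup F$. The sum is therefore $\Eu(F\cap S_t(\xi))-1$. Compare the values of $f_\xi$ across the edges of $F$. If $P$ changes, it contains $\partial^+F$, and $F\cap S_t(\xi)=Z_F(Q)$. If $Q$ changes, it contains $\partial^-F$, and $F\cap S_t(\xi)$ is the closure of $\partial F\setminus Z_F(P)$. In both cases the Euler characteristic is half the number of endpoints, so (c) follows from Lemma \ref{l:switch}.
\end{proof}

\subsection{Height Functions with Values in a Tree}
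Let $T$ be a finite tree with an integer function $f$ on its vertices which changes by $\pm1$ along each edge. Consider the poset
\[
\widehat T=\{(v,s)\in T\times\Z: s\equiv f(v)\bmod2\},\qquad (v,s)\le(v',s')\iff\dist(v,v')\le s'-s,
\]
and write $(v,s)+2c=(v,s+2c)$. (This is a piece of the extended Bruhat-Tits building of $GL_2$.)

A step from a face to an adjacent face \emph{costs} $1$ if it crosses the edge from right to left, and $0$ otherwise. Let $\delta(G,F)$ be the least cost of a walk from $G$ to $F$. Every configuration satisfies
\begin{equation}\label{e:lip}
g_P(F)\le g_P(G)+\delta(G,F).
\end{equation}
A \emph{$T$-height} is a map $\phi=(v,s)$ from the faces to $\widehat T$ such that $\phi(F)\le\phi(G)+2\delta(G,F)$ for all $F$ and $G$. Equivalently, when an edge is crossed from right to left, either $s$ increases by $0$ or $2$ and $v$ stays fixed, or $s$ increases by $1$ and $v$ moves along an edge of $T$. Hence $\frac12(s+f(v))$ and $\frac12(s-f(v))$ are, up to constants, the height functions of a pair of configurations. Each curve of this pair is labeled by an edge of $T$. The label is constant along the curve, because $v$ does not change across the third edge at any of its vertices.

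\begin{lem}\label{l:tree}\hfill
\begin{enumerate}[(a)]
\item Every nonempty finite family $(v_i,s_i)$ in $\widehat T$ has a greatest lower bound $(v,s)$. It satisfies $2s=s_i+s_j-\dist(v_i,v_j)$ for some $i$ and $j$.
\item Suppose $T$ has an edge. Then two $T$-heights which agree on the outer faces are connected by a sequence of $T$-heights in which each step alters a single inner face, changing $s$ there by $\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(v_1,s_1)$ and $(v_2,s_2)$ be incomparable. Put $s=\frac12(s_1+s_2-\dist(v_1,v_2))$, and let $v$ be the point of the geodesic from $v_1$ to $v_2$ at distance $s_i-s$ from $v_i$. Then $(v,s)$ is a lower bound. If $(u,r)$ is another one, then $v$ lies on the geodesic from $u$ to one of the $v_i$. So $\dist(u,v)\le(s_i-r)-(s_i-s)=s-r$. This proves that greatest lower bounds exist.

For a general family, call $i$ tight if $\dist(v,v_i)=s_i-s$. Otherwise $\dist(v,v_i)\le s_i-s-2$, by parity. Some index is tight, since $(v,s+2)$ is not a lower bound. If all tight $v_i$ lay in the component of $T\setminus\{v\}$ containing a neighbour $u$ of $v$, then $(u,s+1)$ would be a lower bound. So $v$ lies on the geodesic between two tight points $v_i$ and $v_j$, possibly equal, which proves (a).

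For (b), note first that every closed walk has positive cost. Otherwise some simple closed curve would be crossed by edges of $\mathcal N$ only inwards or only outwards, whereas every edge lies on a directed path from $\partial\mathbb D$ to $\partial\mathbb D$. Hence long walks have large cost.

The pointwise greatest lower bound of two $T$-heights is a $T$-height, so it suffices to connect $\phi$ to $\phi'$ when $\phi\le\phi'$ and $\phi\neq\phi'$. Let $\psi(F)$ be the greatest lower bound of $\phi'(F)$ and of the elements $\phi(G)+2c$, one for each step of cost $c$ from a face $G$ to $F$. Then $\psi\ge\phi$. Suppose $\psi=\phi$, and substitute this identity into itself $m$ times. As $\phi'$ is a $T$-height, we find that $\phi(F)$ is the greatest lower bound of $\phi'(F)$ and of the elements $\phi(G)+2c$ given by the walks of length $m+1$ ending at $F$. For large $m$, this says that $\phi=\phi'$, a contradiction.

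So $\psi(F)>\phi(F)=(v,s)$ for some $F$, which must be inner. There is a neighbour $u$ of $v$ with $(u,s+1)\le\psi(F)$. Replacing $\phi(F)$ by $(u,s+1)$ gives a $T$-height which is still $\le\phi'$, and we conclude by induction.
\end{proof}

Each step in (b) changes the underlying pair of configurations by a move or by the inverse of a move. Taking for $T$ a long interval of $\Z$, we see that \emph{$X$ is connected by moves and their inverses}.

\begin{prop}\label{p:real}
The set $\mathcal H_\tau$ is nonempty if and only if $\tau$ is admissible. In that case, $\bs\lambda_\tau$ is the greatest monomial of $\chi_\tau$.
\end{prop}

\begin{proof}
If $H\in\mathcal H_\tau$, orienting its curves produces configurations for every $(\fc,\fc')\in\mathcal C(\tau)$. So $\tau$ is admissible and $\om^H\le\om_\fc\om_{\fc'}$ for all these pairs, that is, $\om^H\le\bs\lambda_\tau$.

Conversely, let $\tau$ be admissible, and take $T=T_\tau$ and $f=f_\tau$. For an outer face $B$, let $v_B$ be the region of $\tau$ which adjoins its gap, and let $s_B$ be the value $g_H(B)$ common to all $H\in\mathcal H$. Define a $T$-height by
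\[
\phi(F)=(v(F),s(F))=\bigwedge_{B\text{ outer}}\big((v_B,s_B)+2\delta(B,F)\big).
\]
Given outer faces $B$ and $B'$, orient $\tau$ so that all chords separating them have $B'$ on their left. The corresponding frames $\fc$ and $\fc'$ are feasible. If $P$ and $Q$ are their highest configurations, then
\begin{align}
2g_P(B')-2g_P(B)&=s_{B'}-s_B+\dist(v_B,v_{B'}),\label{e:one}\\
2g_P(B)+2g_Q(B')&=s_B+s_{B'}-\dist(v_B,v_{B'}).\label{e:two}
\end{align}
By \eqref{e:one} and \eqref{e:lip}, $(v_{B'},s_{B'})\le(v_B,s_B)+2\delta(B,B')$. As $B$ is arbitrary, $\phi(B')=(v_{B'},s_{B'})$. Thus $s=g_H$ for some $H\in\mathcal H$. Each edge of $T$ labels exactly two marked points, namely the ends of the corresponding chord, so $H$ has type $\tau$.

Now fix an inner face $F$. By Lemma \ref{l:tree}(a), we can choose $B$ and $B'$ so that
\[
2s(F)=s_B+s_{B'}-\dist(v_B,v_{B'})+2\delta(B,F)+2\delta(B',F).
\]
Then \eqref{e:two} and \eqref{e:lip} give $s(F)\ge g_P(F)+g_Q(F)$. By \eqref{e:height}, the exponent of $A_F$ in $\om^H(\om_\fc\om_{\fc'})^{-1}$ is nonnegative. Since $F$ is arbitrary, $\om^H\ge\bs\lambda_\tau$.
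\end{proof}

Thus $\mathcal M$ is the set of types of the elements of $X$. Let $\xi_0\in X$ consist of the lowest configuration of $\fs$ and the highest one of $\fs'$, and let $\xi_1$ be the opposite choice. By Lemma \ref{l:order}(b),
\begin{equation}\label{e:extreme}
\tau_0=\tau(\xi_0)\quad\text{and}\quad\tau_1=\tau(\xi_1)
\end{equation}
are the least and the greatest element of $\mathcal M$.

\subsection{Covering Relations}
The union of two matchings $\sigma\preceq\tau$ is a disjoint union of cycles, a common chord counting as a cycle of length two. Since $S_t(\sigma)\subseteq S_t(\tau)$, chords of the same level $t$ do not cross, and together they cut the disc into convex cells. Some of these cells are the components of $S_t(\sigma)$ and of the complement of $S_t(\tau)$, and each of them contains a gap. The others make up $S_t(\tau)\setminus S_t(\sigma)$. They contain no gap, so they are the polygons bounded by the cycles of level $t$ and of length at least four. A polygon with $2p$ sides merges $p$ blocks of $\pi_t(\sigma)$.

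Suppose that every chord of a matching $\rho$ joins two points of the same cycle. Then its chords of level $t$ are common chords or lie in the closed polygons. On each of the other cells, the condition $f_\rho\ge t$ is therefore decided by the height of a gap. Hence $S_t(\sigma)\subseteq S_t(\rho)\subseteq S_t(\tau)$ for all $t$, that is,
\begin{equation}\label{e:between}
\sigma\preceq\rho\preceq\tau.
\end{equation}

\begin{prop}\label{p:cover}
If $\tau$ covers $\sigma$ in $\mathcal M$, there is a move $\xi\to\eta$ with $\tau(\xi)=\sigma$ and $\tau(\eta)=\tau$. Moreover, $\deg\tau=\deg\sigma+1$.
\end{prop}

\begin{proof}
Draw $\sigma$ and $\tau$ on the two hemispheres of a sphere. The cycles become disjoint circles, and the regions between them form a tree $T$. The functions $f_\sigma$ and $f_\tau$ glue to a function $f$ on $T$. The proof of Proposition \ref{p:real} provides a $T_\sigma$-height of type $\sigma$ and a $T_\tau$-height of type $\tau$. Composing them with the natural maps to $T$, we get two $T$-heights which agree on the outer faces. Connect them by Lemma \ref{l:tree}(b).

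Along the way, each arc joins two marked points labeled by the same edge of $T$, that is, two points of the same cycle. By \eqref{e:between}, all types which occur lie between $\sigma$ and $\tau$. They are admissible, so each of them is $\sigma$ or $\tau$. At some step the type changes from $\sigma$ to $\tau$. By Lemma \ref{l:order}(b), this step is a move $\xi\to\eta$ rather than an inverse move.

Let $F$ be the face of this move and $t=f_\eta(F)$. Only $S_t$ changes, and $F\cap S_t(\xi)$ has at most three components, by Lemma \ref{l:switch} and the proof of Lemma \ref{l:order}(c). So $\pi_t(\tau)$ arises from $\pi_t(\sigma)$ by merging two or three blocks into one. By Lemma \ref{l:order}(a), it remains to exclude the case of three blocks.

In that case, none of the three blocks separates the other two on the circle, because any two of the corresponding components of $S_t(\xi)$ are connected through $F$ without meeting the third. Hence $S_t(\tau)\setminus S_t(\sigma)$ is not a pair of quadrilaterals, and must be a hexagon. All chords other than its sides are common to $\sigma$ and $\tau$.

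There are three ways of splitting the vertices of the hexagon into two sets of three consecutive ones. For each splitting, let $\rho$ be the matching which keeps the common chords and joins the two sets by three chords. By \eqref{e:between}, $\sigma\prec\rho\prec\tau$, so $\rho$ is not admissible. By \eqref{e:adm}, some cut is crossed by more chords of $\rho$ than of $\sigma$ and of $\tau$.

A cut divides the six vertices into two sets of consecutive ones. If the smaller set has $m\le2$ elements, then at most $m$ of the three new chords cross the cut, while $m$ sides of the hexagon belonging to one of $\sigma$ and $\tau$ do. If the cut induces one of the other two splittings, it is crossed once within the hexagon by each of $\sigma$, $\tau$, and $\rho$. So our cut induces the splitting which defines $\rho$.

We have thus found three cuts which induce three different splittings. Two of them are both rising or both falling, so the sets of points below them are nested. Each of these sets contains exactly three vertices of the hexagon, so the two splittings are equal. This is a contradiction.
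\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

\subsection{The Scheme of the Proof}
Let $M_\tau$ be the sum of the $\ell$-weight spaces of $M$ of type $\tau$. By \eqref{e:prod} and Proposition \ref{p:real}, we have $M=\bigoplus_{\tau\in\mathcal M}M_\tau$ and $\qch(M_\tau)=\chi_\tau\ne0$. The assertions about $\mathcal M$ in Theorem \ref{t:main}(c) are \eqref{e:extreme} and Proposition \ref{p:cover}.

In Section \ref{ss:deform}, we diagonalize $\mathcal R$ and obtain a sum formula for the Jantzen filtration. In Section \ref{ss:head}, we deduce that $M_{\tau_0}$ lies in a single simple factor. Every admissible matching is the least one for a suitable pair of frames, and this allows us to show in Section \ref{ss:factors} that each $\chi_\tau$ is the qcharacter of a simple module. The submodules are found in Section \ref{ss:sub}.

\subsection{The Deformed Tensor Product}\label{ss:deform}
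By Theorem \ref{t:my} and \eqref{e:height}, the $\ell$-weight spaces of $V$ and $W$ are lines, spanned by vectors $v_P$ and $v'_Q$. For $\xi=(P,Q)$, put $e_\xi=v_P\otimes v'_Q\in\mathbf M$ and $e'_\xi=v'_Q\otimes v_P\in\mathbf M'$. Grade both spaces by the height of the weight of the right-hand tensor factor. The \emph{leading term} of a vector or of an operator is its component of lowest degree. By \eqref{e:cop},
\begin{equation}\label{e:lead}
\text{$h_{i,s}$, $x_i^+$, and $x_i^-$ act as }\ h_{i,s}\otimes1+1\otimes h_{i,s},\quad x_i^+\otimes1,\quad\text{and}\quad 1\otimes x_i^-,
\end{equation}
respectively, up to terms of higher degree.

In particular, $h_{i,s}$ is triangular, with diagonal entries $h_{i,s}(\om^P)+z^sh_{i,s}(\om^Q)$. These entries separate the elements of $X$. So, over $\mathbb K$, there is a unique eigenvector $u_\xi$ of $U^0$ with leading term $e_\xi$. The eigenvalue of $\Psi_i(u)$ on it is $\Psi_i^{\om^P}(u)\,\Psi_i^{\om^Q}(zu)$. Define $u'_\xi$ in the same way. Then
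\[
\mathcal Ru_\xi=r_\xi u'_\xi\qquad\text{for some } r_\xi\in\mathbb K^\times.
\]

Let $p_{\bs\mu}$ be the $U^0$-equivariant projection onto the span of the $u_\xi$ with $\om^\xi=\bs\mu$. It separates eigenvalues which are distinct modulo $\epsilon$, so it is given by an element of $U^0\otimes\mathbb O$. Hence it preserves $\mathbf M$ and reduces to the projection onto $M_{\bs\mu}$. For $\om^\xi=\bs\mu$, the vector $\hat e_\xi=p_{\bs\mu}e_\xi$ has leading term $e_\xi$. These vectors form an $\mathbb O$-basis of $p_{\bs\mu}\mathbf M$, which is related to the corresponding $u_\xi$ by a unitriangular matrix. The same holds in $\mathbf M'$, with vectors $\hat e'_\xi$.

The next lemma is well known; compare \cite[Section 3]{my1}. Over $\mathbb K$, the spectral parameters of $\ell$-weights are taken in $\mathbb K^\times$.

\begin{lem}\label{l:thin}
Consider a module over $\C$ or $\mathbb K$ with a basis of eigenvectors of $U^0$ of pairwise distinct $\ell$-weights.
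\begin{enumerate}[(a)]
\item If the matrix entry of $x^+_{i,r}$ from $\bs\mu$ to $\bs\nu$, or that of $x^-_{i,r}$ from $\bs\nu$ to $\bs\mu$, is nonzero, then $\bs\nu=\bs\mu A_i(a)$ for some $a$.
\item Suppose that $\bs\mu$ and $\bs\nu=\bs\mu A_i(a)$ are $\ell$-weights and that $\bs\nu A_i(a)$ is not. Then the product of the entries of $x_i^+$ and $x_i^-$ between $\bs\mu$ and $\bs\nu$ is the value of $(1-au)\Psi_i^{\bs\nu}(u)/(q_i-q_i^{-1})$ at $u=a^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m_r$ be the entry in (a). By \eqref{e:rel}, $h_{j,s}(\bs\nu\bs\mu^{-1})\,m_r=\frac1s[sc_{ji}]_{q_j}m_{r+s}$. Taking $j=i$ and $s=\pm1$ gives $m_r=a^rm_0$ for some $a\ne0$, and then $\bs\nu\bs\mu^{-1}=A_i(a)$.

Let $\beta(\bs\nu,a)$ be the product of the entries of $x_i^+$ and $x_i^-$ between $\bs\nu$ and $\bs\nu A_i(a)^{-1}$, taken to be $0$ if one of these is not an $\ell$-weight. The diagonal entry of $[x^+_{i,r},x_i^-]$ at $\bs\nu$ is $\sum_a\big(\beta(\bs\nu,a)-\beta(\bs\nu A_i(a),a)\big)a^r$. Multiplying by $u^r$, summing over $r>0$, and using \eqref{e:rel}, we obtain (b).
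\end{proof}

By part (a), \eqref{e:height}, and the independence of the simple $\ell$-roots,
\begin{equation}\label{e:local}
\text{$u_\eta$ occurs in $x^\pm_{i,r}u_\xi$ only if $\xi\to\eta$ or $\eta\to\xi$ is a move.}
\end{equation}

Let $\xi=(P,Q)\to\eta$ be a move at a face $F$ with label $(i,k)$. Put $(x,\bar x)=(x_i^+,x_i^-)$ if $P$ changes, and $(x,\bar x)=(x_i^-,x_i^+)$ if $Q$ changes. In the tensor factor which changes, let $\alpha$ be the entry of $x$ that performs the change and $\bar\alpha$ the entry of $\bar x$ that undoes it. The height of a configuration at $F$ can take at most two values when its other heights are fixed, so Lemma \ref{l:thin}(b) applies. By Lemma \ref{l:switch}, $\ord_F$ equals $1$ on the changing configuration, both before and after the move. Hence
\begin{equation}\label{e:alpha}
\alpha,\bar\alpha\in\C^\times .
\end{equation}

\begin{prop}\label{p:sum}
There is an integer $D$ such that $\val r_\xi=\deg\xi-D$ for all $\xi\in X$. If $\bs\mu$ is an $\ell$-weight of $M$ of type $\tau$, then
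\begin{equation}\label{e:sum}
\sum_{j\ge1}\dim(M^j)_{\bs\mu}=(\deg\tau-D)\dim M_{\bs\mu}.
\end{equation}
\end{prop}

\begin{proof}
Consider a move as above. By \eqref{e:lead}, the coefficient of $u_\eta$ in $xu_\xi$ is $\alpha$, and the coefficient of $u'_\xi$ in $\bar xu'_\eta$ is $\bar\alpha$. Compare Lemma \ref{l:thin}(b) for $\mathbf M\otimes_{\mathbb O}\mathbb K$ and for the factor which changes. It shows that the coefficient of $u_\xi$ in $\bar xu_\eta$ is $\bar\alpha\theta$, where
\[
\theta=\Psi_i^{\om^Q}(zq^{-k})\ \text{ if $P$ changes},\qquad \theta=\Psi_i^{\om^P}(z^{-1}q^{-k})\ \text{ if $Q$ changes}.
\]
Since $\mathcal R$ commutes with $\bar x$, we get $r_\eta=\theta r_\xi$. By Lemma \ref{l:order}(c),
\[
\val\theta=-o(\xi,\eta)=\deg\eta-\deg\xi.
\]
The first claim follows because $X$ is connected.

By the Smith normal form, the left side of \eqref{e:sum} is the valuation of the determinant of $\mathcal R:p_{\bs\mu}\mathbf M\to p_{\bs\mu}\mathbf M'$. By unitriangularity, this is $\sum_{\om^\xi=\bs\mu}(\deg\xi-D)$. The elements $\xi$ in this sum are obtained from one of them by orienting its loops in all possible ways, so the terms $l^-(\xi)-l^+(\xi)$ cancel.
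\end{proof}

\subsection{The Image of the $R$-Matrix}\label{ss:head}

\begin{prop}\label{p:head}
We have $D=\deg\tau_0$. The module $\bar{\mathcal R}(M)$ is simple, and $\bar{\mathcal R}$ is injective on $M_{\tau_0}$.
\end{prop}

\begin{proof}
Put $\bs\mu=\om^{\xi_0}$. Let $N$ be a submodule of $M$ or of $M'$, and let $\operatorname{gr}N$ be the span of the leading terms of its elements. This space is stable under the three operators in \eqref{e:lead}. By \eqref{e:rel}, it is then stable under all $x^+_{i,r}\otimes1$ and $1\otimes x^-_{i,r}$. As $V$ and $W$ are simple, this has two consequences.
\begin{enumerate}[(1)]
\item The vector $e_{\xi_0}$ generates $M$, because it is the tensor product of a lowest and a highest vector.
\item Every nonzero submodule $N\subseteq M'$ satisfies $N_{\bs\mu}\ne0$. Indeed, the operators $x^+_{i,r}\otimes1$ and $1\otimes x^-_{i,r}$ are jointly nilpotent, and their common kernel is $\C e'_{\xi_0}$. So $e'_{\xi_0}\in\operatorname{gr}N$.
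\end{enumerate}
Also $u_{\xi_0}=e_{\xi_0}$, since this vector has the largest possible degree. Let $l$ be the number of loops of $\xi_0$. They are all clockwise, since reversing a counterclockwise loop would lower $f_{\xi_0}$. Thus $\val r_{\xi_0}=\deg\tau_0+l-D$.

Let $\xi=(P,Q)$ range over the $2^l$ elements of $X$ with $\om^\xi=\bs\mu$. The element
\[
\frac{\epsilon}{z^s-1}\big(h_{i,s}-h_{i,s}(\bs\mu)\big)\in U^0\otimes\mathbb O
\]
acts on $u'_\xi$ by $\epsilon\,h_{i,s}(\om^Q)$. By the Vandermonde determinant, the exponents of the variables in $\om^Q$ are $\C$-linear functions of finitely many of the numbers $h_{i,s}(\om^Q)$. By \eqref{e:height}, each height $g_Q(F)$ is then an affine function of these numbers, and so is the value of $Q$ on each edge. The value on an edge of a loop records the orientation of that loop. Hence there are $\zeta_1,\dots,\zeta_l\in U^0\otimes\mathbb O$ such that $\zeta_j$ acts on $u'_\xi$ by $\epsilon$ if the $j$-th loop of $\xi$ is clockwise, and by $0$ otherwise.

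Put $\zeta=\zeta_1\cdots\zeta_l$. Then $\zeta\hat e'_{\xi_0}=\epsilon^lu'_{\xi_0}$, and therefore
\begin{equation}\label{e:key}
\mathcal Re_{\xi_0}=(\epsilon^{-l}r_{\xi_0})\,\zeta\hat e'_{\xi_0}.
\end{equation}
The left side is not in $\epsilon\mathbf M'$, by (1) and because $\bar{\mathcal R}\ne0$. Since $\zeta\hat e'_{\xi_0}\in\mathbf M'$, we get $\deg\tau_0-D\le0$. But the left side of \eqref{e:sum} is nonnegative. So $D=\deg\tau_0$, and $M^1=\ker\bar{\mathcal R}$ has no $\ell$-weight of type $\tau_0$.

Now $\epsilon^{-l}r_{\xi_0}$ is a unit. By \eqref{e:key}, the image of $\zeta\hat e'_{\xi_0}$ in $M'$ is a nonzero multiple of $\bar{\mathcal R}e_{\xi_0}\neq0$. Since $\zeta_j^2=\epsilon\zeta_j$ on $p_{\bs\mu}\mathbf M'$, the algebra $\Lambda=\C[\zeta_1,\dots,\zeta_l]/(\zeta_1^2,\dots,\zeta_l^2)$ acts on $M'_{\bs\mu}$. Every nonzero ideal of $\Lambda$ contains $\zeta$, so the image of $\hat e'_{\xi_0}$ has zero annihilator. As $\dim M'_{\bs\mu}=2^l$, it generates $M'_{\bs\mu}$ freely. It follows that every nonzero $\Lambda$-submodule of $M'_{\bs\mu}$ contains $\bar{\mathcal R}e_{\xi_0}$. By (1) and (2), every nonzero submodule of $M'$ contains $\bar{\mathcal R}(M)$, which is therefore simple.
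\end{proof}

\subsection{The Simple Factors of $M$}\label{ss:factors}
We now vary the pair of frames. Write $M(\fc,\fc')=V_q(\om_\fc)\otimes V_q(\om_{\fc'})$ for the finitely many modules which occur in \eqref{e:prod}.

\begin{lem}\label{l:onetype}
All $\ell$-weights of a simple factor of $M(\fc,\fc')$ have the same type.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of highest $\ell$-weights of the simple factors of all these modules. Let $\bs\mu=\om^H\in\mathcal S$ have type $\tau$. We prove two claims together, by descending induction on the weight of $\bs\mu$. The first is that $[M(\fc,\fc'):V_q(\bs\mu)]$ is the same for all $(\fc,\fc')\in\mathcal C(\tau)$. The second is that all $\ell$-weights of $V_q(\bs\mu)$ have type $\tau$.

All frames in $\mathcal C(\tau)$ are feasible, because $\mathcal H_\tau\ne\emptyset$. For $(\fc,\fc')\in\mathcal C(\tau)$, \eqref{e:prod} gives
\[
2^{l(H)}=[M(\fc,\fc'):V_q(\bs\mu)]+\sum_{\bs\nu\in\mathcal S\setminus\{\bs\mu\}}[M(\fc,\fc'):V_q(\bs\nu)]\,\dim V_q(\bs\nu)_{\bs\mu}.
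\]
If $V_q(\bs\nu)_{\bs\mu}\ne0$ in this sum, the induction hypothesis applies to $\bs\nu$. It shows that $\bs\nu$ has type $\tau$ and that its multiplicity does not depend on the pair. The first claim follows.

The common multiplicity is positive, since $\bs\mu\in\mathcal S$. So if $\sigma$ is the type of an $\ell$-weight of $V_q(\bs\mu)$, then $\mathcal C(\tau)\subseteq\mathcal C(\sigma)$, by \eqref{e:prod}. If $\sigma$ had a chord not in $\tau$, we could orient $\tau$ so as to make both its ends entrances, contradicting this inclusion. Hence $\sigma=\tau$.
\end{proof}

Let $\tau\in\mathcal M$. Reorient its chords so that they all have the base point on their right, and let $(\fc,\fc')\in\mathcal C(\tau)$ be the corresponding pair. For this pair, $\tau$ has degree $0$. By Lemma \ref{l:order}(a), it is then the least admissible matching. Proposition \ref{p:head}, applied to $M(\fc,\fc')$, provides a simple factor whose qcharacter contains $\chi_\tau$. By Lemma \ref{l:onetype} and \eqref{e:prod}, this qcharacter equals $\chi_\tau$. By Proposition \ref{p:real},
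\[
\chi_\tau=\qch(V_q(\bs\lambda_\tau)).
\]
Together with \eqref{e:prod}, this proves Theorem \ref{t:main}(b).

\subsection{The Submodules of $M$}\label{ss:sub}
Let $N\subseteq M$ be a submodule. By part (b), $\qch(N)=\sum_{\tau\in\mathcal U}\chi_\tau$ for some $\mathcal U\subseteq\mathcal M$. Since the $\chi_\tau$ have no monomial in common, $N=\bigoplus_{\tau\in\mathcal U}M_\tau$. Applying this to the submodules $M^j$ and using \eqref{e:sum} with $D=\deg\tau_0$, we obtain
\begin{equation}\label{e:jantzen}
M^j=\bigoplus_{\deg\tau\,\ge\,\deg\tau_0+j}M_\tau .
\end{equation}

We claim that $\mathcal U$ is an upper set. Let $\sigma\in\mathcal U$, and let $\tau$ cover $\sigma$. Take a move $\xi\to\eta$ as in Proposition \ref{p:cover}, with $x$ and $\alpha$ as in Section \ref{ss:deform}. By \eqref{e:lead}, the coefficient of $e_\eta$ in $p_{\om^\eta}x\hat e_\xi$ is $\alpha$. By \eqref{e:alpha}, the image of this vector in $M$ is a nonzero element of $N\cap M_\tau$. So $\tau\in\mathcal U$.

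Conversely, suppose that some $x^\pm_{i,r}$ has a nonzero component from $M_\sigma$ to $M_\tau$, with $\sigma\ne\tau$. By \eqref{e:local} and Lemma \ref{l:order}(b), $\sigma$ and $\tau$ are comparable. As the spaces \eqref{e:jantzen} are submodules, $\deg\tau\ge\deg\sigma$. So $\sigma\prec\tau$, by Lemma \ref{l:order}(a). Hence every upper set defines a submodule, and part (a) is proved.

By (a), the radical of the submodule attached to $\mathcal U$ is obtained by removing all minimal elements from $\mathcal U$. Since $\mathcal M$ is graded and has a least element, the minimal elements of $\{\tau:\deg\tau\ge\deg\tau_0+j\}$ are exactly those of degree $\deg\tau_0+j$. Thus $\operatorname{rad}M^j=M^{j+1}$. Dually, since $\mathcal M$ has a greatest element, the socle of $M/M^{j+1}$ is $M^j/M^{j+1}$ whenever $M^j\ne0$. This proves part (c) and completes the proof of Theorem \ref{t:main}.\qed

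\section{The Corollaries}\label{s:cor}

\subsection{Socle, Head, and Length}

\begin{cor}
Let $V$ and $W$ be snake modules.
\begin{enumerate}[(a)]
\item The head of $V\otimes W$ is $V_q(\bs\lambda_{\tau_0})$ and its socle is $V_q(\bs\lambda_{\tau_1})$, where $\tau_0$ and $\tau_1$ are given by \eqref{e:extreme}. The lattice of submodules of $W\otimes V$ is opposite to that of $V\otimes W$.
\item The length of $V\otimes W$ is at least $\mathfrak d(V,W)+1$, with equality if and only if $V\otimes W$ is uniserial. The length is two if and only if $\mathfrak d(V,W)=1$.
\end{enumerate}
\end{cor}

\begin{proof}
Interchanging the frames reverses all chords and replaces $f_\tau$ by $-f_\tau$. The rest follows from Theorem \ref{t:main}, because $\mathcal M$ is graded and has a least and a greatest element.
\end{proof}

\subsection{Arbitrary Kirillov-Reshetikhin Modules in Type $A$}

\begin{cor}\label{c:kr}
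In type $A_n$, let $V$ be a minimal affinization and $W$ a KR module of highest weight $k\omega_i$. Then $V\otimes W$ is uniserial, and its length is at most $1+\min\{k,i,n+1-i\}$. This bound is attained for all $n$, $i$, and $k$.
\end{cor}

\begin{proof}
We may assume that $V$ and $W$ are nontrivial snake modules. Call a set a string if its consecutive elements differ by $2$. By the classification recalled in \cite[Theorem 2.4.1]{mp}, we can choose $\fs$ so that $L$ or $R$ is a string. We choose $\fs'$ so that $L'$ and $R'=L'+w-2i$ are strings of size $k$. The horizontal and the vertical reflection of the strip preserve admissibility, preserve or reverse $\preceq$, and replace $i$ by $w-i$. So we may assume that $R$ is a string, and it suffices to show that $\mathcal M$ is a chain with at most $1+\min\{k,i\}$ elements.

Around the circle, the marked points form four runs, some of which may be empty:
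\begin{gather*}
E_1=\{b\in R':b<\min R\}\sqcup\{a\in L:a<\min L'\},\qquad L'\setminus L,\\
E_2=\{a\in L:a>\max L'\}\sqcup\{b\in R':b>\max R\},\qquad R\setminus R'.
\end{gather*}
The runs $E_1$ and $E_2$ consist of entrances, and the other two of exits. A matching $\tau$ is therefore determined by the number $j\le k$ of its chords from $E_1$ to $L'\setminus L$. These chords are nested around the gap between the two runs, of height $p$, say. For each $t$, the gaps of height $\ge t$ form at most two intervals. When there are two, they lie in different blocks of $\pi_t(\tau)$ exactly when $t>p-j$. By Lemma \ref{l:order}(a), the matchings form a chain, with at most $k+1$ elements.

Let $\gamma$ be the rising cut with $y_1=\max\{\min R,\min R'\}-1$. One of the two frames has no point below $\gamma$, so one of $\kappa_\gamma(\fs)$ and $\kappa_\gamma(\fs')$ is zero. By \eqref{e:adm}, all chords of an admissible matching which cross $\gamma$ do so in the same direction.

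Suppose first that $\min R<\min R'$. Below $\gamma$ there are only points of $\fs$, with at least as many exits as entrances. So no entrance below $\gamma$ is joined to a point of $L'$. Since $y_0=\min L'-2i-1$, at most $i$ points of $E_1$ are above $\gamma$. Hence $0\le j\le i$.

Suppose now that $\min R=\min R'+2m$, with $m\ge0$. Below $\gamma$ there are only points of $\fs'$, namely $\min\{m,k\}$ entrances in $E_1$ and $m'=\min\{\max\{m-i,0\},k\}$ exits in $L'\setminus L$. Each of these exits is joined to one of these entrances, so $j\ge m'$. On the other hand, $\min L\ge\min R-w=\min L'+2(m-i)$. Hence
\[
j\le|E_1|\le\min\{m,k\}+\max\{i-m,0\}\le m'+i .
\]
In both cases, $j$ takes at most $i+1$ values.

For the last claim, put $m=\min\{k,i,w-i\}$, $L=L'-2m$, and $R=R'-2m$. There is a matching $\tau$ for each $j=0,\dots,m$. Identify left and right points by the translation $a\mapsto a+w-2i$. The two sets of any frame in $\mathcal C(\tau)$ then agree outside a string, and each of them omits exactly $j$ points of that string. So $|b_t-a_t-(w-2i)|\le2j$ for all $t$, and the frame is feasible. Thus all $m+1$ matchings are admissible.
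\end{proof}

For $i\in\{1,n\}$, we recover the result of \cite{mp} that $V\otimes W$ is indecomposable of length at most two. Its reducibility is then decided by \eqref{e:adm}, and the highest $\ell$-weight of the second factor is given by \eqref{e:lambda}.

\subsection{Examples and Other Types}

\begin{ex}
In type $A_n$, let $L=\{4t-2\}$, $L'=\{4t\}$, and $R=R'=\{w+2t\}$, where $1\le t\le n+1$. Then $V=V_q(\prod_iY_{i,3i+2})$ and $W=V_q(\prod_iY_{i,3i})$ are minimal affinizations of highest weight $\omega_1+\dots+\omega_n$. Every subset of $L\cup L'$ of size $n+1$ forms a feasible frame with $R$, so all matchings are admissible. The heights of the gaps alternate between $0$ and $1$. Hence $\tau\mapsto\pi_1(\tau)$ identifies $\mathcal M$ with the lattice of noncrossing partitions of $n+1$ points. The length of $V\otimes W$ is the Catalan number $\frac1{n+2}\binom{2n+2}{n+1}$, as in the case conjectured by Lapid and proved in \cite{gur2}. By Theorem \ref{t:main}, the Loewy length is $n+1$, and the lengths of the layers are the Narayana numbers.\endd
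\end{ex}

\begin{ex}
In type $B_2$, let $\fs=(\{4\},\{6\})$ and $\fs'=(\{-\infty,8\},\{2,+\infty\})$. Then $V=V_q(Y_{2,1}Y_{2,3})$ and $W=V_q(Y_{2,-1}Y_{2,5})$ have dimensions $11$ and $15$. Entrances and exits alternate among the six marked points, and all five matchings are admissible. From the head to the socle, the three layers of $V\otimes W$ have highest $\ell$-weights
\[
\{Y_{2,-1}Y_{2,1}Y_{1,4}\},\qquad \{Y_{2,-1}Y_{2,1}Y_{2,3}Y_{2,5},\ \ Y_{1,0}Y_{1,4},\ \ Y_{1,2}\},\qquad \{Y_{1,0}Y_{2,3}Y_{2,5}\}.
\]
The dimensions add up as $50+(46+14+5)+50=165$.\endd
\end{ex}

\begin{rem}\label{r:D4}
Theorem \ref{t:main} does not extend as stated to all types. In type $D_4$, with trivalent node $2$, the $\ell$-weight $Y_{2,2}Y_{2,4}^{-1}$ has multiplicity two in $V_q(Y_{2,0})$ \cite{nak}. So $Y_{2,2}$ has multiplicity at least two in $V_q(Y_{2,0})\otimes V_q(Y_{2,4})$. By Dorey's rule \cite{cp}, $V_q(Y_{2,2})$ is a simple factor of this product. It must therefore share its highest $\ell$-weight with another factor. We do not know whether the Loewy length of a tensor product of two minimal affinizations is $\mathfrak d(V,W)+1$ in every type.\endd
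\end{rem}

\end{document}
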